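# An Exact Bound on the Wavefunction Renormalization and on the Mass of a Heavy Higgs Boson

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that the kinetic term in the effective action of a scalar field theory is never smaller than its one-loop form evaluated with the exact equal-time correlator. The inequality holds at every cutoff, for any scalar and Yukawa couplings, and it is saturated at one loop in scalar theories. In the $O(4)$ Higgs sector it gives $M_H^2\le 32\pi^2\Phi_v^2(1/Z-1)$ for a Higgs with a free propagator, together with a bound valid for any spectral function. A second exact inequality, independent of $Z$, bounds logarithmically the Higgs mass measured at short distances. The "autonomous" limit, with free fluctuations and a finite non-zero $M_H/\Phi_v$, is thereby excluded.

&nbsp;

Ibañez-Meier and Stevenson [1] applied an "autonomous" renormalization to the one-loop effective potential of the electroweak theory. In their scheme the classical field is rescaled, $\varphi_c=Z_\phi^{1/2}\Phi_c$, by a factor that diverges with the cutoff. With $\Phi_v=246$ GeV they obtained $M_H^2=6\pi^2\Phi_v^2$, or 1.9 TeV, and they expected the scalar fluctuations to be free. The boson discovered since then is far lighter. The proposal has nevertheless been developed further [2], and its present form predicts a second resonance near 690 GeV, again with a cutoff-independent mass [3]. The underlying question can be asked without approximation: how are $M_H$, $\Phi_v$ and the wavefunction renormalization related in the exact theory?

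The existing answers are of three kinds. The unitarity bound [4] and the triviality bound [5, 6] rest on perturbation theory, series expansions or simulations of particular actions. The triviality theorems [7] concern fields with one or two components in the symmetric phase, and the rigorous renormalization group [8] requires weak coupling. Neither covers the broken $O(4)$ sector at strong coupling. Finally, the spectral representation gives $Z\le1$ at any coupling, but this involves no masses.

In this letter we strengthen $Z\le1$ by a term that does contain the masses, and we deduce bounds on the Higgs mass that hold at arbitrary coupling. The method combines the cranking formula and sum-rule inequalities of nuclear theory [9] with the idea behind Gelbrich's bound on transport distances in terms of means and covariances [10]. In related work, $1/Z-1$ has been used to bound inelastic rates [11], and transport inequalities have been applied to quantum-geometric response [12]. To our knowledge the inequalities (9) and (13) below, and the mass bounds of Section 4, are new.

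&nbsp;

**1.** The argument is simplest for a single field. We use continuous time and a periodic spatial lattice with unit spacing and $\mathcal V$ sites. The Hamiltonian is

$$
H=-\frac12\sum_x\frac{\partial^2}{\partial\phi_x^2}+W(\phi)-J\sum_x\phi_x , \tag{1}
$$

where $W$ contains the gradient energy and the bare potential. We require only that $W$ be a translation-invariant polynomial with $W\ge c|\phi|^2-c'$ for some $c>0$. The spectrum is then discrete. The ground state $\psi$, of energy $E$, is unique, smooth, rapidly decreasing and analytic in $J$ [13]. We write $R$ for the inverse of $H-E$ on the states orthogonal to $\psi$.

Let $\varphi_c=\langle\phi_x\rangle$, $\eta_x=\phi_x-\varphi_c$ and $X=\sum_x\eta_x$. The exact Euclidean propagator at zero spatial momentum is

$$
G(\omega)=\frac{2}{\mathcal V}\Big\langle X\psi,\frac{H-E}{(H-E)^2+\omega^2}X\psi\Big\rangle\equiv\int\frac{d\rho(s)}{s+\omega^2}. \tag{2}
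$$

Its inverse has the expansion

$$
G^{-1}(\omega)=V_{\rm eff}''(\varphi_c)+K\omega^2+O(\omega^4). \tag{3}
$$

Thus $K$ multiplies $\frac12\dot\varphi_c^2$ in the effective action, and $Z=1/K$ is the wavefunction renormalization. We also need the equal-time correlator $C(p)=\sum_xe^{-ipx}\langle\eta_0\eta_x\rangle>0$.

Let $\delta$ denote the first-order change produced by $\delta J$. Then $\delta\psi=RX\psi\,\delta J$ and $\delta\varphi_c=G(0)\,\delta J$. Differentiating (2) with respect to $\omega^2$ gives

$$
\mathcal V K(\delta\varphi_c)^2=2\langle X\psi,R^3X\psi\rangle(\delta J)^2=2\langle\delta\psi,R\,\delta\psi\rangle . \tag{4}
$$

Now take any real polynomial $O(\phi)$ of degree at most two, and put $\chi=(O-\langle O\rangle)\psi$. Since $O$ commutes with $W$, we have $[O,[H,O]]=|\nabla O|^2$. Hence

$$
\delta\langle O\rangle=2\,{\rm Re}\langle\delta\psi,\chi\rangle,\qquad
\langle\chi,(H-E)\chi\rangle=\tfrac12\langle|\nabla O|^2\rangle . \tag{5}
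$$

The choice $O=X$ in the second identity shows that $\rho$ has total weight one. Expanding $\|R^{1/2}\delta\psi-(H-E)^{1/2}\chi\|^2\ge0$ with the help of (4) and (5), we obtain

$$
\mathcal V K(\delta\varphi_c)^2\ \ge\ 2\,\delta\langle O\rangle-\langle|\nabla O|^2\rangle . \tag{6}
$$

For a quadratic $O$ the right side involves only one- and two-point functions, however strong the interaction may be. Take

$$
O=bX+\tfrac12\sum_{x,y}A(x-y)\,\eta_x\eta_y ,
$$

with $A$ real and even, and with the shift in $\eta$ held at its unperturbed value. Then

$$
\delta\langle O\rangle=\mathcal V b\,\delta\varphi_c+\tfrac12\sum_p\hat A(p)\,\delta C(p),\qquad
\langle|\nabla O|^2\rangle=\mathcal V b^2+\sum_p\hat A(p)^2C(p).
$$

The best choice is $b=\delta\varphi_c$ and $\hat A=\delta C/2C$, which gives

$$
K\ \ge\ 1+\frac1{\mathcal V}\sum_p\frac{1}{4C(p)}\left(\frac{\partial C(p)}{\partial\varphi_c}\right)^2 . \tag{7}
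$$

The right side is the squared speed of the curve $\varphi_c\mapsto(\varphi_c,\sqrt{C})$. For any two backgrounds it follows that

$$
\Big(\int\sqrt K\,d\varphi_c\Big)^2\ge(\Delta\varphi_c)^2+\frac1{\mathcal V}\sum_p\big(\Delta\sqrt{C(p)}\big)^2 .
$$

This form passes to the infinite-volume and continuum limits by Fatou's lemma, and it can be differentiated again afterwards.

Suppose, for example, that over some range of backgrounds the limit has a constant $K=1/Z$ and the free correlator $C=Z/(2\sqrt{p^2+M^2})$. Let $M$ depend smoothly on $\Phi_c=Z^{-1/2}\varphi_c$. Using $\int d^3p\,(2\pi)^{-3}(p^2+M^2)^{-5/2}=1/(6\pi^2M^2)$, we find

$$
\left(\frac{dM}{d\Phi_c}\right)^2\le48\pi^2\left(\frac1Z-1\right). \tag{8}
$$

The single-field result $M^2=8\pi^2\Phi_c^2$ of Ref. [1] would therefore require $Z\le6/7$.

&nbsp;

**2.** The same reasoning applies to $n$ scalar fields coupled to any set of lattice fermions. Now $\varphi_c$ and $J$ are $n$-vectors. The polynomial $W$ takes values in the Hermitian operators on the finite-dimensional fermion space, and it includes the fermion kinetic and Yukawa terms. We keep the lower bound on $W$, and we assume that the ground state is non-degenerate, as it always is without fermions. No positivity of a fermion determinant is needed.

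With $X$ replaced by $\sum_xe\cdot\eta_x$, Eq. (2) defines a real symmetric matrix $G$ through $e\cdot Ge$. Eq. (3) then defines the matrix $K$. Since $O(\phi)$ still commutes with $W$, the derivation of (6) is unchanged, and its left side becomes $\mathcal V\,\delta\varphi_c\cdot K\delta\varphi_c$.

Regard $\eta$ as a vector in $\mathbb R^{n\mathcal V}$, and use a basis in which its covariance matrix $C$ is diagonal, with eigenvalues $c_i>0$. For $O=b\cdot\eta+\frac12\eta\cdot A\eta$, with $A$ real and symmetric, the right side of (6) is

$$
2\,b\cdot\delta\langle\phi\rangle-|b|^2+\sum_{i,j}\Big[A_{ij}\,\delta C_{ij}-\tfrac12A_{ij}^2(c_i+c_j)\Big].
$$

It is largest for $b=\delta\langle\phi\rangle$ and $A_{ij}=\delta C_{ij}/(c_i+c_j)$. The sum then equals

$$
\frac12\sum_{i,j}\frac{(\delta C_{ij})^2}{c_i+c_j}=\frac12\int_0^\infty dt\;{\rm Tr}\big(\delta C\,e^{-tC}\,\delta C\,e^{-tC}\big).
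$$

The trace may be evaluated in momentum space, where $C$ splits into Hermitian $n\times n$ blocks $C(p)$ with eigenvalues $c_i(p)$. This gives our main result,

$$
\boxed{\ \delta\varphi_c\cdot K\,\delta\varphi_c\ \ge\ |\delta\varphi_c|^2+\frac1{2\mathcal V}\sum_p\sum_{i,j=1}^n\frac{|\delta C_{ij}(p)|^2}{c_i(p)+c_j(p)}\ } \tag{9}
$$

where the matrix elements refer to the eigenvectors of $C(p)$. The last term is the Bures–Wasserstein metric on covariance matrices. Eq. (9) is exact for every lattice, every source and all bare parameters.

The coefficient of the last term cannot be increased. To see this, consider a purely scalar theory at weak coupling, with a positive tree-level mass matrix $\mathcal M^2$ and mode energies $\Omega_i(p)$. At lowest order $c_i=1/2\Omega_i$ and

$$
\delta C_{ij}=-\frac{\delta\mathcal M^2_{ij}}{2\Omega_i\Omega_j(\Omega_i+\Omega_j)} .
$$

The last term of (9) becomes

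$$
\frac1{\mathcal V}\sum_p\sum_{i,j}\frac{|\delta\mathcal M^2_{ij}|^2}{4\Omega_i\Omega_j(\Omega_i+\Omega_j)^3}. \tag{10}
$$

On the other hand, the frequency-dependent one-loop contribution to $\delta\varphi_c\cdot G^{-1}\delta\varphi_c$ is

$$
-\frac1{2\mathcal V}\sum_p\sum_{i,j}|\delta\mathcal M^2_{ij}|^2\,\frac{\Omega_i+\Omega_j}{2\Omega_i\Omega_j\,[(\Omega_i+\Omega_j)^2+\omega^2]} ,
$$

and its $\omega^2$ coefficient is exactly (10). Thus (9) is an equality through one loop. This statement of optimality is our only use of the loop expansion.

In a classically scale-invariant theory one considers a ray in field space along which the scalar masses $M_i$ are proportional to $\Phi_c$. Suppose these scalars have free correlators with fixed eigenvectors and a common residue $Z$, where $1/Z$ is the value of $K$ along the ray. Then each scalar contributes to (9) as in (8), and

$$
\sum_iM_i^2\le48\pi^2\Phi_v^2\left(\frac1Z-1\right). \tag{11}
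$$

&nbsp;

**3.** We turn to the $O(N)$ theory with $N\ge2$. Let the source $h>0$ point along the component $\sigma$, write $\varphi_v=\langle\sigma\rangle>0$, and let $\pi$ be one transverse component. The connected equal-time correlators of $\sigma$ and $\pi$ are denoted $C_L$ and $C_T$.

For our first inequality we need only a conserved charge $Q$ at $h=0$ that rotates $\sigma$ into $\pi$ and leaves the other scalars fixed. It may act in any way on the fermions. Rotating the source by $\delta\theta$ rotates the ground state, so that $\delta\langle\pi\rangle=\varphi_v\,\delta\theta$. The transverse propagator therefore obeys

$$
G_T^{-1}(\omega)=\frac h{\varphi_v}+\frac{\omega^2}{Z}+O(\omega^4),\qquad \Phi_v^2\equiv\frac{\varphi_v^2}{Z}. \tag{12}
$$

From here on $Z$ denotes this transverse constant.

Since $\delta\psi=\pm i\,\delta\theta\,(Q-\langle Q\rangle)\psi$, Eq. (4) shows that a term $-\mu Q$ in the Hamiltonian has the second-order energy $-\frac12\mu^2\Phi_v^2\,\mathcal V$. A constant gauge potential $A_0$ enters in just this way. Thus $\Phi_v$ is the Goldstone decay constant, which fixes the vector-boson masses to lowest order in the gauge couplings.

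In (6) choose

$$
O=b\sum_x\pi_x+\sum_{x,y}A(x-y)(\sigma_x-\varphi_v)\,\pi_y ,
$$

with $A$ real and even. Under the rotation,

$$
\frac{\delta\langle O\rangle}{\delta\theta}=\mathcal Vb\,\varphi_v+\sum_p\hat A\,(C_L-C_T),\qquad
\langle|\nabla O|^2\rangle=\mathcal Vb^2+\sum_p\hat A^2(C_L+C_T).
$$

Maximizing over $b$ and $\hat A$ gives

$$
\boxed{\ \Phi_v^2-\varphi_v^2\ \ge\ \frac1{\mathcal V}\sum_p\frac{\big(C_T(p)-C_L(p)\big)^2}{C_T(p)+C_L(p)}\ } \tag{13}
$$

Every momentum contributes with the same sign, so unknown physics near the cutoff cannot cancel the contribution of low momenta.

Our second inequality concerns the purely scalar theory, with the nearest-neighbour gradient energy and any confining polynomial potential $U(|\phi_x|^2)$. It states that $\langle\sigma_x\sigma_y\rangle\ge\langle\pi_x\pi_y\rangle$, or in position space

$$
C_T(x)-C_L(x)\le\varphi_v^2 . \tag{14}
$$

This is a form of Griffiths' first inequality [14]. We include a proof for the Hamiltonian theory.

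Put $\xi=(\sigma+\pi)/\sqrt2$ and $\zeta=(\sigma-\pi)/\sqrt2$. Let $\mathcal C$ be the closed cone of square-integrable functions $\sum_Sf_S\,\epsilon_S$. Here $\epsilon_S$ is the product of the signs of a subset $S$ of the variables $\xi_x,\zeta_x$. The coefficients $f_S\ge0$ depend only on the moduli of these variables and on the remaining components.

The signs enter $W-h\sum_x\sigma_x$ only through $-\xi_x\xi_y$, $-\zeta_x\zeta_y$, $-\xi_x$ and $-\zeta_x$, each with a positive coefficient. Expanding the exponential shows that multiplication by $\exp[-t(W-h\sum_x\sigma_x)]$ preserves $\mathcal C$. The free heat kernel $k$ also preserves $\mathcal C$. Indeed, it acts on even and odd functions of one variable through $k(a-a')\pm k(a+a')$, and both are non-negative for $a,a'>0$.

By Trotter's formula $e^{-tH}$ preserves $\mathcal C$. Applying $e^{-t(H-E)}$ to a centred isotropic Gaussian and letting $t\to\infty$ gives $\psi\in\mathcal C$. Then $\xi_x\zeta_y\psi\in\mathcal C$ as well, and any two elements of $\mathcal C$ have a non-negative inner product. Since $\sigma_x\sigma_y-\pi_x\pi_y=\xi_x\zeta_y+\zeta_x\xi_y$, this proves (14).

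&nbsp;

**4.** These results apply to the $SU(2)\times U(1)$ Higgs sector with the gauge couplings switched off. The heavy solution of Ref. [1] was also almost independent of those couplings. For $Q$ we take the neutral broken generator, so (13) allows a top Yukawa coupling of any size.

We restore physical units and consider a limit in which $\mathcal V\to\infty$, $h\to0$ and the lattice spacing vanishes. The bare parameters may vary in any way. We assume the following:

* $\Phi_v$ and $Z$ have finite, positive limits.
* The spectral measures in (2) converge vaguely to measures $\rho_T$ and $\rho_L$, whose total weights are then at most one.
* The equal-time correlators converge, as tempered distributions, to the Lorentz-invariant forms

$$
C_{T,L}(p)=\int\frac{d\rho_{T,L}(s)}{2\sqrt{p^2+s}} . \tag{15}
$$

Before the limit, (12) gives $\int d\rho_T/s=\varphi_v/h$ and $\int d\rho_T/s^2=\Phi_v^2/h^2$. Split the first integral at $s=s_0$ and apply the Schwarz inequality to the lower part. This gives

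$$
\varphi_v\le h/s_0+\Phi_v\,\rho_T([0,s_0])^{1/2}.
$$

The limiting $\rho_T$ therefore has an atom of weight at least $Z$ at $s=0$, and so $C_T(p)\ge Z/2p$.

Eq. (13) survives the limit, because it is the supremum over smooth, compactly supported $\hat A$ of inequalities linear in $C_T$ and $C_L$. Put $\ell(p)=2p\,C_L(p)$. For $y\ge\ell\ge0$ the function $(y-\ell)^2/(y+\ell)$ increases with $y$ and decreases with $\ell$. Hence

$$
\Phi_v^2(1-Z)\ \ge\ \frac1{4\pi^2}\int_0^\infty p\,dp\,\frac{(Z-\ell(p))_+^2}{Z+\ell(p)} , \tag{16}
$$

where $(\cdot)_+$ denotes the positive part.

Suppose first that $C_L(p)\le Z/(2\sqrt{p^2+M_H^2})$, as for a free Higgs with the same normalization as the Goldstone bosons. With $p=M_H\sinh t$, the integral in (16) is at least $ZM_H^2\int_0^\infty e^{-3t}\sinh t\,dt=ZM_H^2/8$. Therefore

$$
\boxed{\ M_H^2\le32\pi^2\,\Phi_v^2\left(\frac1Z-1\right)\ } \tag{17}
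$$

By Section 2, the constant $32\pi^2$ is the one attained at one loop. If the assumption on $C_L$ holds only for $p\le M_H\sinh t_0$, the left side is multiplied by $(1-e^{-2t_0})^2$. This factor is already 0.89 for $p\le2M_H$.

Numerically, (17) reads $M_H\le4.37\ {\rm TeV}\times\sqrt{1/Z-1}$. The values $Z=0.99$, $0.97$ and $0.90$ give 0.44, 0.77 and 1.46 TeV. The relation $M_H^2=6\pi^2\Phi_v^2$ requires $Z\le16/19$.

A heavy Higgs need not be narrow, and we can dispense with any assumption on the shape of $\rho_L$. Fix $0<w<Z$, and suppose that $\rho_L([0,M^2))\le w$. Then $\ell(p)\le w+(1-w)p/M$ for $p\le M$. With $p_0=M(Z-w)/(1-w)\le M$, it follows that $Z-\ell\ge(Z-w)(1-p/p_0)$ for $p\le p_0$. On this range $Z+\ell\le2Z$, so (16) yields

$$
\Phi_v^2(1-Z)\ge\frac{(Z-w)^2}{8\pi^2Z}\int_0^{p_0}p\left(1-\frac p{p_0}\right)^2dp=\frac{(Z-w)^4M^2}{96\pi^2Z(1-w)^2}.
$$

This is an upper bound on $M$. Consequently every Higgs spectral function satisfies

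$$
\rho_L\big([0,M_w^2]\big)\ge w,\qquad M_w^2=96\pi^2\Phi_v^2\,\frac{Z(1-Z)(1-w)^2}{(Z-w)^4}. \tag{18}
$$

In particular, $Z=1$ forces all of the Higgs spectral weight to zero mass.

In the purely scalar theory we can also eliminate $Z$. At spatial distance $r$ the Goldstone pole gives $C_T(r)\ge Z/(4\pi^2r^2)$. Dividing (14) by $C_T(r)$ and using $\varphi_v^2=Z\Phi_v^2$, we obtain

$$
\frac{C_L(r)}{C_T(r)}\ \ge\ 1-4\pi^2\Phi_v^2r^2 . \tag{19}
$$

For free fields of masses $M$ and zero with a common residue, this ratio is $MrK_1(Mr)$, where $K_1$ is the modified Bessel function. For $r<1/(2\pi\Phi_v)$ we therefore define the Higgs mass measured at distance $r$ by

$$
M(r)\,r\,K_1\big(M(r)\,r\big)=\frac{C_L(r)}{C_T(r)},
$$

setting $M(r)=0$ if the ratio is at least one.

The series for $K_0$, together with $K_0>0$, gives $K_0(u)\ge\ln(2/u)-\gamma_E$ for all $u>0$, where $\gamma_E$ is Euler's constant. Since $(uK_1)'=-uK_0$, integration yields

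$$
1-uK_1(u)\ge\tfrac12u^2\big[\ln(2/u)+\tfrac12-\gamma_E\big].
$$

Thus (19) implies

$$
\boxed{\ M(r)^2\left[\ln\frac2{M(r)\,r}+\frac12-\gamma_E\right]\le8\pi^2\Phi_v^2\ } \tag{20}
$$

Eq. (19) also shows that $M(r)\,r\to0$ as $r\to0$, and then (20) forces $M(r)\to0$. No limit with finite $\Phi_v$ can therefore consist of free Goldstone bosons and a free massive Higgs with a common residue, whatever the value of $Z$.

The value $M(r)=1.9$ TeV is impossible once $1/r$ exceeds 3.9 TeV. The value 690 GeV is impossible once $1/r$ exceeds $9\times10^6$ GeV. Eq. (20) has the form of the Dashen–Neuberger bound [5], but no $\beta$ function enters its derivation. Correlation inequalities have been used in a similar spirit to limit the range of chiral perturbation theory [15].

&nbsp;

**5.** We can now compare with the autonomous scheme directly. Ref. [1] fixes $Z_\phi$ by the condition $V_{\rm eff}''(\varphi_v)=M_H^2/Z_\phi$, which treats it as the normalization of the propagator. Its mass relations then require $Z_\phi\le6/7$ for one field and $Z_\phi\le16/19$ for $O(4)$, in place of $Z_\phi\to\infty$.

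One may instead regard $Z_\phi$ as a rescaling of the constant mode alone, leaving the fluctuations canonically normalized [2, 3]. Then $Z=1$, the decay constant is $\varphi_v$ itself, and $M_H/\varphi_v\to0$ is consistent with all our inequalities. In that case the rescaled vacuum value is not the decay constant, so it cannot be identified with 246 GeV on that basis. Neither conclusion depends on the bare mass being zero.

Some limits of the analysis should be stated. We have not proved that the $O(4)$ theory is trivial. The bounds (17) and (18) become empty as $Z\to0$, and we have no lower bound on $Z$. The bound (20) needs no such input, but it concerns $M(r)$, which equals the pole mass only to the extent that the correlators are free at distance $r$. Without information on $Z$ we therefore do not improve the numerical estimate $M_H\le710\pm60$ GeV of Ref. [6]. Gauge fields enter only through the usual identification of $\Phi_v$.

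Within these limits, the one-loop relation of Ref. [1] is replaced by inequalities that hold nonperturbatively, for any number of components and any confining polynomial potential. By (17) and (18), a Higgs that is heavy compared with $\Phi_v$ requires a definite departure of the Goldstone field from a canonical free field.
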